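\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Infinite free divisibility indicator and the classical divisibility threshold for Boolean stable laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all probability measures whose free divisibility indicator is infinite, by a L\'evy--Khintchine type formula for the inverse of the energy function. The classification of freely infinitely divisible Boolean stable laws is the special case of power functions, and its critical indices $\frac23$ and $\frac12$ become sharp tail exponents for the whole class. We also characterize classical infinite divisibility for Boolean stable laws of index $\alpha<1$. There is a constant $\alpha_*\in(\frac34,\frac45)$ such that the positive law is classically infinitely divisible if and only if $\alpha\le\alpha_*$. The previously known range was $\alpha\le\frac12$.
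\end{abstract}

\section{Introduction}

Classical and free convolution give two notions of infinite divisibility, and they seldom agree on a given measure. Write $ID(\ast)$ and $ID(\boxplus)$ for the two classes. The Boolean stable laws $\bb_\alpha^\rho$ of \cite{SW} are a natural family on which to compare them. Arizmendi and Hasebe \cite{AH} proved that, apart from the Cauchy law, $\bb_\alpha^\rho\in ID(\boxplus)$ exactly when
\begin{equation}\label{free}
0<\alpha<1,\qquad \max(\rho,1-\rho)\le \frac1\alpha-1,
\end{equation}
and that $\bb_\alpha^1\in ID(\ast)$ for $\alpha\le\frac12$. We extend the first result to arbitrary measures, and we replace the second by a necessary and sufficient condition.

The Boolean convolution powers of a strictly stable law are its dilations. So \eqref{free} also describes the laws $\bb_\alpha^\rho$ whose free divisibility indicator $\phi$, introduced by Belinschi and Nica \cite{BN}, is infinite. Other measures with $\phi=\infty$ are free stable laws and continuous Boolean convolutions of small index \cite{AH2,AH}, and the scale mixtures of \cite{AH3}. To our knowledge only such families of examples were known. Our first theorem gives all such measures.

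A \emph{Pick function} is an analytic map from the upper half-plane $\C^+$ to $\C^+\cup\R$. Let $\cG$ be the set of functions
\begin{equation}\label{LK}
g(z)=a+bz-(1+z^2)N(z),\qquad a,b\in\R,\quad N\text{ a Pick function},
\end{equation}
and let $\cG_0$ be the subset for which $\sup_{y\ge1}y|N(iy)|<\infty$. Denote by $F_\mu$ the reciprocal Cauchy transform of $\mu$.

\begin{theorem}\label{T1}
Let $\mu$ be a probability measure on $\R$ which is neither a point mass nor a Cauchy law. Then $\phi(\mu)=\infty$ if and only if there is $g\in\cG$ with
\[
g\bigl(F_\mu(z)-z\bigr)=z,\qquad z\in\C^+.
\]
The map $\mu\mapsto g$ is a bijection from the set of these measures onto $\cG\setminus\cG_0$.
\end{theorem}

Condition \eqref{free} follows by testing a power function. Its critical indices have a meaning beyond stable laws.

\begin{corollary}\label{C1}
Let $\mu$ be as above, with $\phi(\mu)=\infty$. Then $\int\min(|x|,y)\,\mu(dx)\ge Cy^{1/3}$ for some $C>0$ and all large $y$. In particular $\int|x|^{2/3}\mu(dx)=\infty$. If $\mu$ is supported on $[0,\infty)$, both exponents may be replaced by $\frac12$. All these exponents are sharp.
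\end{corollary}

On the classical side, the best result we know is that $\bb_\alpha^\rho\in ID(\ast)$ if $\alpha\le\frac12$, or if $\alpha\le1$ and $\rho=\frac12$ \cite{AH3}. The density of $\bb_\alpha^1$ is hyperbolically completely monotone only for $\alpha\le\frac12$ \cite{JS}, but infinite divisibility lasts much longer.

\begin{theorem}\label{T2}
There is $\alpha_*\in(\frac34,\frac45)$ such that, for $0<\alpha<1$, the following are equivalent:

(1) $\bb_\alpha^1\in ID(\ast)$;

(2) $\bb_\alpha^\rho\in ID(\ast)$ for every $\rho\in[0,1]$;

(3) $\alpha\le\alpha_*$.

\noindent In particular, every freely infinitely divisible $\bb_\alpha^\rho$ is classically infinitely divisible.
\end{theorem}

For general $\rho$ the criterion has the same shape as \eqref{free}. It uses a harmonic function $V_\alpha$ on $\C^+$, given explicitly in \eqref{V} in terms of the zeros of the Mittag-Leffler function.

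\begin{theorem}\label{T3}
Let $\frac12<\alpha<1$ and $\kappa(\alpha)=\frac1\pi\sup\{\arg\xi:\xi\in\C^+,\ V_\alpha(\xi)<0\}$. Then $\bb_\alpha^\rho\in ID(\ast)$ if and only if
\[
\max(\rho,1-\rho)\le\frac1\alpha-\kappa(\alpha).
\]
The right-hand side tends to $\frac12$ as $\alpha\to1$.
\end{theorem}

We do not obtain closed forms for $\alpha_*$ or $\kappa$, and we do not study classical divisibility for $\alpha\ge1$.

Section \ref{S2} collects the known results that we use. Section \ref{S3} proves Theorem \ref{T1} and its consequences. Section \ref{S4} proves Theorem \ref{T3} and completes the main theorem of \cite{AH3} on scale mixtures. Section \ref{S5} proves Theorem \ref{T2}.

\section{Preliminaries}\label{S2}

\subsection*{Boolean convolution and Boolean stable laws}

Put $G_\mu(z)=\int\mu(dx)/(z-x)$, $F_\mu=1/G_\mu$ and $H_\mu(z)=F_\mu(z)-z$, so that $-H_\mu$ is the energy function. The functions $H_\mu$ are exactly the Pick functions with $H(iy)=o(y)$ as $y\to\infty$. The constant ones correspond to point masses and Cauchy laws. Boolean powers are defined by $H_{\mu^{\uplus t}}=tH_\mu$.

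For $0<\alpha<1$ and $0\le\rho\le1$, the law $\bb_\alpha^\rho$ is defined by $H(z)=e^{i\pi\alpha\rho}z^{1-\alpha}$. Its reflection is $\bb_\alpha^{1-\rho}$, and its density on $(0,\infty)$ is
\begin{equation}\label{dens}
\frac{\sin(\pi\alpha\rho)}{\pi}\,\frac{x^{\alpha-1}}{1+2\cos(\pi\alpha\rho)x^\alpha+x^{2\alpha}}.
\end{equation}
For the Boolean stable laws with $\alpha\ge1$ one has $H(iy)=O(\log y)$; see \cite{AH}.

\subsection*{Free infinite divisibility and divisibility indicator}

By \cite{BV}, $\mu\in ID(\boxplus)$ if and only if $z-F_\mu^{-1}(z)$ extends from a truncated cone at infinity to a Pick function $P$. In that case $F_\mu(z)-P(F_\mu(z))=z$ on $\C^+$. Every Pick function with $P(iy)=o(y)$ arises in this way. By \cite{AH2}, $\phi(\mu)=\infty$ if and only if $\mu^{\uplus t}\in ID(\boxplus)$ for all $t>0$.

\subsection*{The Mittag-Leffler function}

For $\frac12<\alpha<1$ we use the notation
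\[
\delta=1-\alpha,\quad \varepsilon=\pi\delta,\quad c=\cos\varepsilon,\quad \beta=\varepsilon/\alpha,\quad D(y)=1+2cy+y^2,
\]
\[
Q(t)=\frac{\alpha\sin\varepsilon}{\pi}\frac{t^{\alpha-1}}{D(t^\alpha)},\qquad L(w)=\int_0^\infty e^{-wt}Q(t)\,dt.
\]
Then $L(0)=\delta$, and $L$ continues analytically to $|\arg w|<\pi$. Let $E_\alpha(z)=\sum_{n\ge0}z^n/\Gamma(1+\alpha n)$, and let $\cE(w)=E_\alpha(w^\alpha)$ on the Riemann surface of the logarithm. The following facts are classical \cite{GKMR,Sim}. The function $\cE$ is positive on the ray $\arg w=\pi/\alpha$, and
\begin{equation}\label{ML}
\alpha\cE(w)=e^w-L(w),\qquad|\arg w|<\pi.
\end{equation}
As $w\to\infty$ in a closed subsector of $\frac\pi2<\arg w<\frac{2\pi}\alpha-\frac\pi2$,
\begin{equation}\label{asy}
\cE(w)\sim-\frac{w^{-\alpha}}{\Gamma(\delta)},\qquad \frac{\cE'(w)}{\cE(w)}=-\frac\alpha w+O(|w|^{-1-\alpha}).
\end{equation}
Also $\cE'/\cE=O(|w|^{\alpha-1})$ near $0$.

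Bosch \cite{Bos} proved that $(1+2\cos(\pi a)x^s+x^{2s})^{-1}$ is hyperbolically completely monotone, and completely monotone, when $0<a\le\frac12$ and $0<s\le1-a$. A hyperbolically completely monotone density is that of a generalized gamma convolution \cite{Bon}. Taking $a=\delta$ and $s=\alpha$ gives
\begin{equation}\label{GGC}
L(w)=\delta\exp\Bigl(-\int_{(0,\infty)}\log(1+w/u)\,U(du)\Bigr)
\end{equation}
for a positive measure $U$. This property of $L$ was observed by Altaymani and Jedidi \cite{AJ}. Since $L(w)\sim\alpha w^{-\alpha}/\Gamma(\delta)$ at $+\infty$, there is no drift term and $U$ has total mass $\alpha$. Since $Q$ has infinite mean, $U$ charges every interval $(0,s)$. Finally, \eqref{GGC} gives $|L(w)|\ge L(|w|)$.

\section{Measures with infinite free divisibility indicator}\label{S3}

\begin{lemma}\label{L1}
The set $\cG_0$ consists of the functions $bz-P(z)$ with $b\in\R$ and $P$ a Pick function. Its closure under locally uniform convergence is $\cG$. A sequence in $\cG$ which is bounded on some disc has a convergent subsequence.
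\end{lemma}

\begin{proof}
A Pick function $N$ has $\sup_{y\geq1}y|N(iy)|<\infty$ exactly when $N(z)=\int\tau(dx)/(x-z)$ with $\tau$ finite. The first claim therefore follows from the Nevanlinna representation of $P$ and the identity
\[
\frac{1+xz}{x-z}=z+\frac{1+z^2}{x-z}.
\]
In \eqref{LK} we have $a+ib=g(i)$, so $a$, $b$ and $N$ depend continuously on $g$. Hence $\cG$ is closed. If $N\not\equiv0$, then $N_n=(1/N-z/n)^{-1}$ is a Pick function, $|N_n(z)|\le n/\im z$, and $N_n\to N$. Hence $\cG_0$ is dense in $\cG$.

It follows that $\cG$, like $\cG_0$, is invariant under affine automorphisms of $\C^+$ in the variable. In the last claim we may thus centre the disc at $i$. Then $a$, $b$ and $N(i)$ are bounded along the sequence, and Pick functions bounded at one point form a normal family.
\end{proof}

\begin{lemma}\label{L2}
Let $g\in\cG\setminus\cG_0$. For each $z\in\C^+$ the equation $g(h)=z$ has exactly one solution $h=H(z)$ in $\C^+$. The function $H$ is analytic and $H(iy)=o(y)$.
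\end{lemma}

\begin{proof}
Since $-g$ is not a Pick function, $\im g(h_0)>0$ for some $h_0$. Choose $g_n=b_nz-P_n\to g$, with $P_n$ Pick and $P_n(iy)=o(y)$. Then $b_n>0$ for large $n$.

Let $\nu_n\in ID(\boxplus)$ correspond to $P_n/b_n$. Then $H_n(z)=F_{\nu_n}(z/b_n)$ solves $g_n(h)=z$. It is the only solution, because $h\mapsto(z+P_n(h))/b_n$ is a self-map of $\C^+$ other than the identity and so has at most one fixed point. Thus $H_n(g_n(h))=h$ whenever $\im g_n(h)>0$.

Taking $h=h_0$ shows that a subsequence of $H_n$ converges to an analytic map $H:\C^+\to\C^+$. In the limit, $g(H(z))=z$ on $\C^+$, and $H(g(h))=h$ whenever $\im g(h)>0$.

If $H(iy)/(iy)\to s>0$, then $\im H(z)\ge s\im z$ on $\C^+$. This gives $\im h\ge s\im g(h)$ for all $h\in\C^+$, so $g\in\cG_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $H=H_\mu$, a nonconstant map into $\C^+$, and suppose $\phi(\mu)=\infty$. For $t>0$ let $P_t$ be the Pick function associated with $\mu^{\uplus t}\in ID(\boxplus)$. Then $g_t(h)=th-P_t(th)$ belongs to $\cG_0$, and
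\[
g_t\bigl(H(z)+z/t\bigr)=z,\qquad z\in\C^+.
\]
Fix a small closed disc $B$ about $i$. By Rouch\'e's theorem, a fixed disc about $H(i)$ lies in the image of $B$ under $H(z)+z/t$ for all large $t$. The functions $g_t$ are uniformly bounded on that disc. By Lemma \ref{L1}, a subsequence converges as $t\to\infty$ to some $g\in\cG$, and $g\circ H=\mathrm{id}$.

This identity determines $g$. It also excludes $g\in\cG_0$, since $g=bz-P$ would give $y\le b\im H(iy)=o(y)$.

Conversely, let $g\in\cG\setminus\cG_0$. For $t\ge0$ the function $g(z)+tz$ is again in $\cG\setminus\cG_0$. Let $H_t$ be its right inverse from Lemma \ref{L2}. There is a unique $\mu$ with $H_\mu=H_0$, and $H_0$ is not constant. Uniqueness of solutions gives $H_t(z+tH_0(z))=H_0(z)$, that is,
\[
F_{\mu^{\uplus t}}(z)-tH_t\bigl(F_{\mu^{\uplus t}}(z)\bigr)=z.
\]
Since $tH_t$ is a Pick function, $\mu^{\uplus t}\in ID(\boxplus)$ for every $t>0$.
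\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
For real $x$ and $h\in\C^+$,
\[
\frac1{\im h}\im\frac{(1+h^2)(1+xh)}{x-h}=\frac{(1+x^2)^2}{|x-h|^2}-(1+x^2)-2x\re h\ge1-|h|^2,
\]
where we used $s^2/d\ge2s-d$ with $s=1+x^2$ and $d=|x-h|^2$. The Nevanlinna representation of $N$ now gives $\im g(h)\le C'(1+|h|^2)\im h$. With $h=H(iy)$ we obtain
\begin{equation}\label{third}
|H(iy)|\ge C''y^{1/3}\quad\text{for large }y.
\end{equation}
Moreover $H(z)=-F_\mu(z)\int x(z-x)^{-1}\mu(dx)$ and $|F_\mu(iy)|\sim y$. Hence
\[
|H(iy)|\le(1+o(1))\int\min(|x|,y)\,\mu(dx).
\]
This proves the first bound. If the moment of order $\frac23$ were finite, the integral would be $o(y^{1/3})$ by dominated convergence.

Now let $\mu$ be supported on $[0,\infty)$. The same upper bound holds for $|H(-y)|$. On $(-\infty,0)$ the function $H$ is real analytic with $H'>0$, and $H(-y)\to-\infty$ because the mean is infinite. So $g$ and $N$ extend analytically across a left half-line and are real there. Being a Pick function, $N$ is nondecreasing there, and so is bounded above near $-\infty$. Hence $y=-g(H(-y))\le C'H(-y)^2$ for large $y$, which gives the exponents $\frac12$.

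By \eqref{dens}, the laws $\bb_{2/3}^{1/2}$ and $\bb_{1/2}^1$ show sharpness.
\end{proof}

Let us recover \eqref{free}. The non-Cauchy laws with $\alpha\ge1$ violate \eqref{third}. For $\alpha<1$ put $p=1/(1-\alpha)$, $A=\pi\alpha\rho p$ and $B=\pi\alpha(1-\rho)p$, so that $A+B=\pi(p-1)$. The only candidate is $g(z)=e^{-iA}z^p$. Its imaginary part is $-|x|^p\sin A$ for $x>0$ and $-|x|^p\sin B$ for $x<0$.

If $g\in\cG$, these values are nonpositive and $g(iy)/(iy)^3$ has a finite nonpositive limit. Thus $p\le3$, $g\ne z^3$, and $A,B\le\pi$, which is \eqref{free}. Conversely, let $A,B\le\pi$. If $p=3$, then $g=-z^3\in\cG$. If $p<3$, the function $N$ defined by \eqref{LK} with $a+ib=g(i)$ is $o(|z|)$ and has $\im N\ge0$ on $\R$. It is then a Pick function by the Phragm\'en--Lindel\"of principle.

\section{Classical infinite divisibility of Boolean stable laws}\label{S4}

Let $\frac12<\alpha<1$. With $\Lambda(w)=w+\int\log(1+w/u)\,U(du)$, formulas \eqref{ML} and \eqref{GGC} become
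\begin{equation}\label{fac}
\alpha\cE(w)=e^w\bigl(1-\delta e^{-\Lambda(w)}\bigr).
\end{equation}
The closed discs $\mathbb D_r=\{A:|A-1-ir|\le r\}$ increase with $r$. For $A\in\mathbb D_r$,
\begin{equation}\label{disc}
0\le\arg A\le2\arctan r,\qquad |A|\le r+\sqrt{1+r^2}.
\end{equation}

\begin{lemma}\label{L3}
(1) The map $\Lambda|_{\C^+}$ has an analytic inverse $W$ on $\{\im\zeta>\pi\alpha\}$. It satisfies $0<\im\zeta-\im W(\zeta)\le\pi\alpha$, and $W'(\zeta)\in\mathbb D_r$ for $r=\alpha/(2\im W(\zeta))$.

(2) The zeros of $\cE$ in $0\le\arg w\le\pi/\alpha$ are simple, and they are the points
\[
w_n=W(\log\delta+2\pi in),\qquad n\ge1.
\]
They satisfy $\frac\pi2<\arg w_n<\pi$ and $w_n=2\pi in+O(\log n)$. Moreover $\im\cE>0$ for $\pi\le\arg w<\pi/\alpha$.
\end{lemma}

\begin{proof}
(1) We have $\Lambda'(w)=1+\int U(du)/(w+u)$. Thus $\im\Lambda'<0$ on the convex set $\C^+$, and $\Lambda$ is univalent there. Each $1/(w+u)$ lies in the disc with diameter $[0,-i/\im w]$. So $|\Lambda'-1+ir|\le r$ for $r=\alpha/(2\im w)$, which is equivalent to $1/\Lambda'\in\mathbb D_r$.

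Next, $0<\im(\Lambda(w)-w)\le\alpha\arg w$, and $\Lambda(w)-w=O(\log|w|)$ as $w\to\infty$ with $\im w$ bounded away from $0$. Hence $\Lambda$ is proper over the half-plane $\{\im\zeta>\pi\alpha\}$ and covers it.

(2) There are no zeros in $\re w\ge0$, where $|L|\le\delta<|e^w|$. The zeros in $\C^+$ are given by \eqref{fac} and (1). On $\arg w=\pi$, formula \eqref{GGC} shows that $L\ne0$ and that its argument lies in $[-\pi\alpha,0)$. So $\im\cE>0$ on this ray. Since $\cE$ is bounded in $\pi\le\arg w\le\pi/\alpha$ and positive on the last ray, the maximum principle finishes the proof.
\end{proof}

Put $\vartheta=\max_n\arg w_n\in(\frac\pi2,\pi)$. Let $Q_1$ be the measure $Q(t-1)\,dt$ on $(1,\infty)$, and let $m=\sum_{j\ge1}Q_1^{\ast j}/j$. The mass of $m$ is $\log(1/\alpha)$. For $\xi\in\C^+$ define
\begin{equation}\label{V}
V_\alpha(\xi)=\frac{\im\xi}{\pi}\Bigl(\frac1{|\xi|^2}+\int\frac{t\,m(dt)}{|\xi+t|^2}\Bigr)-2\sum_{n\ge1}\re e^{-\bar\xi w_n}.
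\end{equation}

\begin{lemma}\label{L4}
The function $V=V_\alpha$ extends harmonically to $0<\arg\xi\le\pi/\alpha$, and
\begin{equation}\label{Vint}
V(\xi)=\frac1\pi\im\int_{\arg w=\chi}e^{-\bar\xi w}\,\frac{\cE'(w)}{\cE(w)}\,dw
\end{equation}
whenever $\vartheta<\chi<\frac{2\pi}\alpha-\vartheta$ and $|\chi-\arg\xi|\le\frac\pi2$. Moreover:

(1) $V$ is bounded on $\omega\le\arg\xi\le\pi/\alpha$ for every $\omega>\vartheta-\frac\pi2$;

(2) $V\ge0$ on $\pi\le\arg\xi\le\pi/\alpha$, and $V=0$ on the last ray;

(3) $\pi\kappa(\alpha)>\vartheta-\frac\pi2$.
\end{lemma}

\begin{proof}
By Lemma \ref{L3} and reflection, $\cE$ has no zeros in $\vartheta<\arg w<\frac{2\pi}\alpha-\vartheta$. By \eqref{asy} and Jordan's lemma, the right side of \eqref{Vint} is independent of $\chi$. It is therefore harmonic in $\xi$.

If $\arg\xi<\pi$, choose $\chi$ and $\chi_0\in[0,\frac\pi2)$ at distance less than $\frac\pi2$ from $\arg\xi$, and rotate the ray from $\chi$ to $\chi_0$. This is allowed because the logarithmic derivative of an entire function of finite order is polynomially bounded on a suitable sequence of circles. The residues give the series in \eqref{V}. On the new ray, \eqref{ML} gives $\cE'/\cE=1+\int te^{-wt}m(dt)$, which yields the other term of \eqref{V}.

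(1) We can take $\chi$ in a compact subinterval. On $w=te^{i\chi}$ we have $d\log\cE=(-\alpha/(1+t)+h_\chi(t))\,dt$, with $h_\chi$ bounded in $L^1$. For $\re\zeta\ge0$, $\zeta\neq0$, the integral
\[
\int_0^\infty \frac{e^{-\zeta t}}{1+t}\,dt=\int_0^\infty\frac{e^{-s}}{s+\zeta}\,ds
\]
has imaginary part at most $\frac\pi2$ in modulus.

(2) Take $\chi=\arg\xi$. Integration by parts gives
\[
V(\xi)=\frac{|\xi|}\pi\int_0^\infty e^{-|\xi|s}\arg\cE(se^{i\chi})\,ds,
\]
and Lemma \ref{L3}(2) applies.

(3) On the ray $\arg\xi=\vartheta-\frac\pi2$, as $|\xi|\to\infty$,
\[
V(\xi)=-2\sum_{\arg w_n=\vartheta}\cos(|\xi w_n|)+o(1).
\]
The finite sum is a nonzero almost periodic function with mean zero. So the open set $\{V<0\}$ meets this ray.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By reflection assume $\rho\ge\frac12$. Put
\[
\omega=\pi\Bigl(\frac1\alpha-\rho\Bigr),\qquad \omega'=\pi\Bigl(\frac1\alpha-1+\rho\Bigr)\in\Bigl[\omega,\frac\pi\alpha\Bigr],\qquad\chi=\omega+\frac\pi2.
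\]
Let $\Phi$ be the characteristic function of $\bb_\alpha^\rho$. Laplace inversion of $\int_0^\infty e^{-yt}\Phi(-t)\,dt=iG_{\bb_\alpha^\rho}(iy)$ gives $\Phi(t)=\cE(te^{i\chi})$ for $t>0$.

Suppose $\Phi$ has no real zeros, as is necessary for infinite divisibility. We use a signed L\'evy density, as in \cite{LPS}. Since $\alpha>\frac12$, we have $\Phi'/\Phi\in L^2(\R)$. Fourier inversion and integration give
\begin{equation}\label{ell}
\log\Phi(t)=\int_\R(e^{itx}-1)\frac{\ell(x)}x\,dx,\qquad \ell(x)=\frac1\pi\im\int_0^\infty e^{-itx}\frac{\Phi'(t)}{\Phi(t)}\,dt.
\end{equation}
The function $\Phi'/\Phi+\alpha/(1+t)$ is integrable on $(0,\infty)$. Hence $\ell\in L^2$ is bounded and continuous off $0$, and
\[
\ell(0\pm)=\pm\frac\alpha2+\frac\theta\pi,\qquad\theta=\lim_{t\to\infty}\im\log\Phi(t).
\]
The distribution $-(\log\Phi)''$ is the Fourier transform of $x\ell(x)$. Comparing with the L\'evy--Khintchine formula, the law is in $ID(\ast)$ if and only if $x\ell(x)\ge0$ for all $x\ne0$.

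Let $j$ be the number of zeros of $\cE$ in $\chi<\arg w<\pi/\alpha$. The argument principle and \eqref{asy} give $\theta=\pi\alpha(\rho-\frac12)+2\pi j$. If $j\ge1$, then $\ell(0-)>0$. So infinite divisibility forces $\chi>\vartheta$. When $\chi>\vartheta$, formula \eqref{Vint} and its reflected version give
\[
\ell(x)=V(xe^{i\omega}),\qquad-\ell(-x)=V(xe^{i\omega'}),\qquad x>0.
\]

Suppose the law is in $ID(\ast)$. Then $V\ge0$ on the ray $\omega$. By Lemma \ref{L4}(1),(2) and the maximum principle, $V\ge0$ on the whole sector $\omega\le\arg\xi\le\pi/\alpha$. Hence $\omega\ge\pi\kappa$. Conversely, if $\omega\ge\pi\kappa$, then $\chi>\vartheta$ by Lemma \ref{L4}(3). Also $V\ge0$ on both rays, by the definition of $\kappa$ and Lemma \ref{L4}(2). This proves the criterion.

Since $\bb_\alpha^{1/2}\in ID(\ast)$ \cite{AH3}, we have $\frac1\alpha-\kappa\ge\frac12$. As $\alpha\to1$, $E_\alpha\to\exp$ locally uniformly, so $|w_1|\to\infty$. Since $\im w_1<2\pi$, it follows that $\vartheta\to\pi$. Lemma \ref{L4}(3) now gives the limit.
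\end{proof}

For $\alpha>\frac12$, the main theorem of \cite{AH3} places all scale mixtures in both classes when $\rho=\frac12$ and $\alpha\le\frac23$. Bosch's theorem supplies the exact range.

\begin{proposition}
Let $\alpha<1$ and let $B$ have law $\bb_\alpha^\rho$. The law of $XB$ belongs to $ID(\ast)\cap ID(\boxplus)$ for every independent $X\ge0$ if and only if \eqref{free} holds.
\end{proposition}

\begin{proof}
The statement for $ID(\boxplus)$ alone is in \cite{AH3}. Under \eqref{free} we have $\alpha\rho\le\frac12$ and $\alpha\le1-\alpha\rho$. So \eqref{dens} is completely monotone by \cite{Bos}, and the same holds with $1-\rho$ in place of $\rho$. Thus $B$ and $XB$ are mixtures of positive and negative exponential variables, possibly with an atom at $0$. Such mixtures are in $ID(\ast)$ \cite[Section IV.10]{SvH}.
\end{proof}

\section{The threshold for positive Boolean stable laws}\label{S5}

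Let $\rho=1$, so that $\omega=\beta$. Write
\[
\lambda_n=w_ne^{-i\beta}=a_n+ib_n,\qquad\zeta_n=2e^{-\lambda_nx},\qquad Z=\sum_{n\ge1}\zeta_n.
\]
Then $k(x):=V(xe^{i\beta})=M(x)-\re Z$, where
\[
M(x)=\frac{\sin\beta}{\pi x}+\frac1\pi\int\frac{xt\sin\beta}{x^2+2xt\cos\beta+t^2}\,m(dt).
\]
By Section \ref{S4}, $\bb_\alpha^1\in ID(\ast)$ if and only if all $a_n>0$ and $k\ge0$.

For $\alpha\ge\frac23$, that is $\beta\le\frac\pi2$, we have
\begin{equation}\label{M}
0\le M(x)-\frac{\sin\beta}{\pi x}\le\frac{\tan(\beta/2)}{2\pi}\log\frac1\alpha,\qquad|M'(x)|\le\frac{M(x)}x.
\end{equation}
Also, if $W'\in\mathbb D_r$ on the half-line $\log\delta+i[2\pi,\infty)$, then integration of $iW'$ gives
\begin{equation}\label{gap}
a_{n+1}-a_n\ge2\pi\bigl(\sin\beta-r(1+\cos\beta)\bigr).
\end{equation}
The decimal bounds below come from evaluating elementary functions, $\Gamma$, $\psi=\Gamma'/\Gamma$ and $\psi'$ at the stated points.

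\subsection*{Positivity for small arguments}

We argue at the first zero of $k$, a familiar device for Volterra equations; see \cite{GLS}.

\begin{lemma}\label{L5}
Suppose all $a_n>0$. Then $k>0$ on $(0,\infty)$ if $\alpha\le\frac23$, on $(0,\frac34]$ if $\frac23\le\alpha\le\frac34$, and on $(0,\frac23]$ if $\frac34\le\alpha\le\frac45$.
\end{lemma}

\begin{proof}
Let $p$ be the density of $\bb_\alpha^1$. In \eqref{ell} we have $\ell=k$ on $(0,\infty)$, $\ell=0$ on $(-\infty,0)$, and $k(0+)=\alpha$. Continuing \eqref{ell} to Laplace transforms and differentiating gives
\[
xp(x)=\int_0^xp(y)k(x-y)\,dy.
\]
If $x$ is the first zero of $k$, then $(xp)'(x)=\int_0^xp'(y)k(x-y)\,dy$. The integral converges because $k(x-y)=O(y)$. Put
\[
S_\alpha(y)=1+\frac{yp'(y)}{p(y)}=\frac{\alpha(1-Y^2)}{1-2cY+Y^2},\qquad Y=y^\alpha.
\]
The two integral identities are incompatible if
\begin{equation}\label{crit}
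\frac{S_\alpha(y)-1}y<\frac{S_\alpha(x)}x\qquad\text{for all }0<y<x.
\end{equation}
We have $S_\alpha(1/y)=-S_\alpha(y)$. On $(0,1)$, $S_\alpha$ rises from $\alpha$ to its maximum $\alpha/\sin\varepsilon$, attained at $Y=(1-\sin\varepsilon)/c$, and then falls to $0$. For $y<1$ it increases with $\alpha$, because
\[
S_\alpha(e^{-u})=\sum_{j\in\mathbb Z}\frac{2u}{u^2+((2j+1)\pi/\alpha-\pi)^2}.
\]

Let $\alpha\le\frac23$. Then $|S_\alpha|<0.77$, which gives \eqref{crit} unless $y<1<x$. For $y<1$ we have $S_\alpha(y)\le\frac89(1-y^2)$, and hence $|S_\alpha(x)|/x<0.35$ for $x>1$. It remains to check that $S_\alpha(y)+0.35y<1$. Use $S_\alpha(y)<0.77$ for $y\le0.6$, and $S_\alpha(y)<0.57$ for $y\ge0.6$.

Let $\frac23\le\alpha\le\frac34$ and $x\le\frac34$. Since $S_{2/3}(\frac34)>0.248$, the right side of \eqref{crit} exceeds $0.33$. The function $S_{3/4}$ increases on $(0,0.3)$, with $S_{3/4}(0.16)<1$, $S_{3/4}(0.2)<1.025$ and $\max S_{3/4}<1.061$. So the left side is at most $0.305$.

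Let $\frac34\le\alpha\le\frac45$ and $x\le\frac23$. Since $S_{3/4}(\frac23)>0.68$, the right side exceeds $1$. It suffices to prove $S_{4/5}(y)<1+y$. Convexity gives $y=Y^{5/4}\ge Y-0.082$, and for $\alpha=\frac45$,
\[
(0.918+Y)(1-2cY+Y^2)-0.8(1-Y^2)\ge0.118-0.486Y+0.099Y^2+Y^3.
\]
This convex cubic lies above its tangent at $Y=0.37$, and that tangent is positive on $[0,1]$.
\end{proof}

\subsection*{Location of the first zero}

Put $w_*=6e^{2\pi i/3}$ and $\Delta=\log\delta+2\pi i-\Lambda(w_*)$. Then
\begin{equation}\label{w1}
w_1=w_*+\Delta A,
\end{equation}
where $A$ is the mean of $W'$ on the segment from $\Lambda(w_*)$ to $\log\delta+2\pi i$.

Let $T$ be a gamma variable of shape $\alpha$. The substitution $t=T/w$ gives
\[
L(w)=\frac{\alpha w^{-\alpha}}{\Gamma(\delta)}J(w),\qquad J(w)=\E\frac1{D((T/w)^\alpha)}.
\]
The number $e_\alpha=\E(T/6)^\alpha=(2/3)^\alpha\Gamma(\alpha+\frac12)/(2\sqrt\pi)$ decreases in $\alpha$, with $e_{2/3}<0.2$ and $e_{3/4}<0.189$. By \eqref{GGC}, the bound $D(y)\le(1+y)^2$ and Jensen's inequality,
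\begin{equation}\label{Jlow}
|J(w)|\ge J(|w|)\ge\bigl(1+e_\alpha(6/|w|)^\alpha\bigr)^{-2}.
\end{equation}
For $\alpha\ge\frac34$ put $\sigma=-\cos\frac{2\pi\alpha}3=\sin(\frac{2\pi}3(\alpha-\frac34))\in[0,\frac12]$. If $Y=ue^{-2\pi i\alpha/3}$ with $u>0$, then
\begin{equation}\label{Dlow}
\begin{split}
|D(Y)|^2&=1+u^4-4c\sigma u(1+u^2)+(6\sigma+4\sigma^2-8\sigma^3)u^2\\
&\ge\bigl(1-\tfrac43c^2\sigma\bigr)(1+u^4).
\end{split}
\end{equation}
Here we used $4c\sigma u(1+u^2)\le6\sigma u^2+\frac23c^2\sigma(1+u^2)^2$. For $\alpha\le\frac45$, the factor $1-\frac43c^2\sigma$ exceeds $0.9$.

\begin{lemma}\label{L6}
(1) If $\frac23\le\alpha\le\frac34$, then $\re\Delta\ge-0.29$ and $\im\Delta\ge-0.49$.

(2) If $\frac34\le\alpha\le\frac45$, then $-0.53\le\re\Delta\le0.081$ and $-0.59\le\im\Delta\le0$.

(3) If $\frac45\le\alpha<1$, then $\re\Delta\le0$ and $\im\Delta\le0$. If also $\alpha\le\frac67$, then $|\Delta|\le1.17$.
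\end{lemma}

\begin{proof}
Write $J=J(w_*)$. By \eqref{GGC},
\[
\Delta=h(\alpha)+\log|J|+i\Bigl(2\pi-3\sqrt3-\frac{2\pi\alpha}3+\arg J\Bigr),\qquad0\le\arg J\le\frac{2\pi}3,
\]
where $h(\alpha)=3+\log(\alpha/\Gamma(\delta))-\alpha\log6$. On $[\frac23,1)$ we have $h'=1/\alpha+\psi(\delta)-\log6<-3$. Also
\[
0.080<h(\tfrac34)<0.081,\qquad-0.181<h(\tfrac45)<-0.180,\qquad h(\tfrac67)>-0.570.
\]
By \eqref{Jlow}, $\log|J|>-0.365$, and $\log|J|>-0.347$ when $\alpha\ge\frac34$. This gives all the lower bounds. In particular $\re\Delta\ge-0.92$ and $\im\Delta\ge-0.71$ for $\frac45\le\alpha\le\frac67$.

Let $\alpha\ge\frac34$. By \eqref{Dlow} and convexity,
\[
\log|J|\le-\tfrac12\log(1-\tfrac43\sigma)\le\sigma\log3\le2.31(\alpha-\tfrac34).
\]
This gives the upper bounds on $\re\Delta$.

Finally, $|2c+Y|^2\le4+u^2\le4.07(1+u^4)$. With $Y=(T/w_*)^\alpha$ we get
\[
|J-1|\le\E\frac{|Y||2c+Y|}{|D(Y)|}\le0.39\,(1-\tfrac43\sigma)^{-1/2}.
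\]
The arcsine of the last expression is convex in $\sigma$. Checking $\sigma=0$ and $\sigma=\frac12$ gives $\arg J\le0.41+\sigma$. Since $2\pi-3\sqrt3-\frac{2\pi\alpha}3\le-0.48-\sigma$, we obtain $\im\Delta\le0$.
\end{proof}

\subsection*{The two outer ranges}

\begin{proposition}\label{P1}
If $\frac12<\alpha\le\frac34$, then all $a_n>0$ and $k>0$. Hence $\bb_\alpha^1\in ID(\ast)$.
\end{proposition}

\begin{proof}
For $\alpha\le\frac23$ we have $\beta\ge\frac\pi2$, so all $a_n>0$ and Lemma \ref{L5} applies.

Let $\frac23\le\alpha\le\frac34$, so that $\frac\pi3\le\beta\le\frac\pi2$. On the segment in \eqref{w1} and on the half-line in \eqref{gap} we have $\im\zeta\ge3\sqrt3$. By Lemma \ref{L3} we may take $r=0.133$. Then $|A|\le1.142$, and $Ae^{-i\beta}$ lies in the closed fourth quadrant. Lemma \ref{L6}(1) and \eqref{gap} give
\[
a_1\ge3-1.142\sqrt{0.29^2+0.49^2}>2.34,\qquad a_{n+1}-a_n>4.18.
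\]
For $x\ge\frac34$ it follows that
\[
x|Z|\le\frac{2xe^{-2.34x}}{1-e^{-4.18x}}<0.272<\frac{\sqrt3}{2\pi}\le xM(x).
\]
Lemma \ref{L5} covers $x\le\frac34$.
\end{proof}

\begin{proposition}\label{P2}
If $\frac45\le\alpha<1$, then $\bb_\alpha^1\notin ID(\ast)$.
\end{proposition}

\begin{proof}
Since $\im\Delta\le0$, we have $\im\zeta\ge2\pi$ on the segment and on the half-line. So we may take $r=\alpha/(2\pi(2-\alpha))<0.16$, and $0\le\arg A<\frac\pi6$. By Lemma \ref{L6}(3), $\Delta Ae^{-2\pi i/3}$ has argument in $[\frac\pi3,\pi]$. Hence $\arg w_1\ge\frac{2\pi}3$.

Suppose $\bb_\alpha^1\in ID(\ast)$. Then $a_1>0$ forces $\beta>\frac\pi6$, that is $\alpha<\frac67$. Now $r<0.12$ and $|\Delta A|\le1.32$, so
\[
|w_1|^2\le36+6\cdot1.32+1.32^2<6.76^2.
\]
By \eqref{gap}, $a_{n+1}-a_n>1.73$. As $\beta\le\frac\pi4$, we have $\frac{5\pi}{12}\le\arg\lambda_1<\frac\pi2$.

Take $x=2\pi/b_1>0.929$. Then $\zeta_1$ is real, $\zeta_1\ge2e^{-2\pi\tan(\pi/12)}>0.371$, and $|\zeta_{n+1}/\zeta_n|<0.21$. Hence
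\[
\re Z>0.371\Bigl(1-\frac{0.21}{0.79}\Bigr)>0.27.
\]
But \eqref{M} gives $M(x)<0.26$. Thus $k(x)<0$, a contradiction.
\end{proof}

\subsection*{Monotonicity in the critical range}

In the remaining interval we show that $k$ can touch zero only while it decreases with $\alpha$. A dot denotes $\partial/\partial\alpha$.

\begin{proposition}\label{P3}
For $\frac34\le\alpha\le\frac45$, $M(x)$ is nonincreasing in $\alpha$. If $\bb_\alpha^1\in ID(\ast)$ for such an $\alpha$, and $k(x)=0$, then $\re\dot Z>0$ at $(\alpha,x)$.
\end{proposition}

\begin{proof}
Direct differentiation gives
\begin{equation}\label{Qdot}
\frac{\dot Q(t)}{Q(t)}=\frac1\alpha-\pi\cot\varepsilon+\frac{(1-Y^2)\log t-2\pi Y\sin\varepsilon}{D(Y)},\qquad Y=t^\alpha.
\end{equation}
Here $-3.08<\frac1\alpha-\pi\cot\varepsilon<0$, and the last term is negative for $t>0$. So $Q$ and $m$ decrease with $\alpha$. The kernel defining $M$ increases with $\beta$, which decreases with $\alpha$. This proves the first claim.

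\emph{Step 1: the zeros.} In \eqref{w1} we may take $r=0.107$, so $|A|\le1.113$. Put $v_n=\re(w_ne^{-2\pi i/3})$. The argument of $Ae^{-2\pi i/3}$ lies in $[-\frac{2\pi}3,-\frac\pi2]$. Lemma \ref{L6}(2) therefore gives $|w_1-w_*|<0.885$ and
\[
5.33<6-1.113\sqrt{0.081^2+0.59^2}\le v_1\le6+\tfrac12\cdot1.113\cdot0.53<6.3.
\]
Thus $\im w_1>4.31$ and $b_1>4.3$. Along the half-line in \eqref{gap}, both $\im W$ and $\re(We^{-2\pi i/3})$ increase, by \eqref{disc}. We may therefore take $r=0.093$ there. This gives $|W'|<1.098$ and
\[
|w_{n+1}-w_n|\le6.9,\qquad5.33\le v_n\le6.3+6.9(n-1),\qquad a_{n+1}-a_n>3.44.
\]
By Lemma \ref{L5}, $x>\frac23$. Hence $|\zeta_n|\le q^{n-1}|\zeta_1|$ with $q=0.101$, where $1/(1-q)<1.113$ and $q/(1-q)^2<0.125$.

\emph{Step 2: their derivatives.} Differentiating $e^{w_n}=L(w_n)$ gives
\[
\Lambda'(w_n)\dot w_n=\dot L(w_n)/L(w_n).
\]
Since $a_n>0$, we have $\frac\pi2<\arg w_n<\frac{5\pi}6$. So we may compute $\dot L(w_n)$ from \eqref{Qdot} along the ray $\arg t=-\frac{2\pi}3$. Put $t=(T/v_n)e^{-2\pi i/3}$ and $Y=t^\alpha$. Then
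\[
\Bigl|\frac{\dot L(w_n)}{L(w_n)}\Bigr|\le3.08+\frac{(|w_n|/v_n)^\alpha}{|J(w_n)|}\,\E\frac{|1-Y^2||\log t|+2\pi|Y|\sin\varepsilon}{|D(Y)|^2}.
\]
We have $\E|Y|=e_\alpha(6/v_n)^\alpha<0.208$. By \eqref{Jlow}, the factor in front of the expectation is at most $(2/\sqrt3)^{4/5}\cdot1.208^2<1.64$. By \eqref{Dlow}, $|D|^{-2}\le1/0.9$ and $|1-Y^2|/|D|^2<1.342$. Since $|\psi(\alpha)|<1.086$ and $\psi'(\alpha)<2.542$,
\[
\E|\log t|\le\Bigl((\psi(\alpha)-\log v_n)^2+\psi'(\alpha)+\frac{4\pi^2}9\Bigr)^{1/2}\le3.94+1.1(n-1).
\]
So the expectation is at most $6.32+1.48(n-1)$, and $|\dot w_n|\le14.8+2.7(n-1)$. Consequently
\begin{equation}\label{err}
\sum_n|\dot w_n||\zeta_n|<16.9\,|\zeta_1|.
\end{equation}
These bounds also justify termwise differentiation of $Z$, and show that $\dot Z$ is continuous near $(\alpha,x)$.

\emph{Step 3: the main term.} Put $Z_1=\sum_n\lambda_n\zeta_n$ and $\lambda=Z_1/Z$. By Step 1,
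\[
|Z|\ge0.887|\zeta_1|,\qquad|\lambda-\lambda_1|\le\frac{6.9\cdot0.125}{0.887}<0.98.
\]
So $|\lambda|>4.35$ and $\im\lambda>0$. Since $k\ge0$ and $k(x)=0$, also $k'(x)=0$. That is, $\re Z=M$ and $\re Z_1=-M'$. By \eqref{M}, $|\re Z_1|\le\frac32M\le\frac32|Z|$. The identity
\[
\im\lambda\,\im Z_1=|\lambda|^2M-\re\lambda\,\re Z_1
\]
shows that $\im Z_1>0$. Therefore
\[
\im Z_1\ge|Z|\sqrt{4.35^2-1.5^2}>3.62\,|\zeta_1|.
\]
Finally $\dot\lambda_n=i\pi\alpha^{-2}\lambda_n+e^{-i\beta}\dot w_n$, and $\pi\alpha^{-2}>4.9$. With \eqref{err},
\[
\frac{\re\dot Z}x\ge\frac\pi{\alpha^2}\im Z_1-\sum_n|\dot w_n||\zeta_n|>(17.7-16.9)|\zeta_1|>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $I$ be the set of $\alpha\in[\frac34,\frac45]$ with $\bb_\alpha^1\in ID(\ast)$. It is closed, because $ID(\ast)$ is weakly closed. By Propositions \ref{P1} and \ref{P2}, it contains $\frac34$ but not $\frac45$.

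Let $\alpha_0\in I$. For $\alpha\in[\frac34,\frac45]$ near $\alpha_0$, the number $a_1$ stays bounded away from $0$, and $a_{n+1}-a_n>3.44$. By Lemma \ref{L5} and \eqref{M}, $k$ is then positive outside a fixed compact interval $[\frac23,X]$. On that interval $k$ is jointly continuous in $(\alpha,x)$.

If $\alpha_0=\frac34$, strict positivity in Proposition \ref{P1} shows that $I$ contains a right neighbourhood of $\alpha_0$. If $\alpha_0>\frac34$, Proposition \ref{P3} shows that, near each zero of $k$, lowering $\alpha$ increases $k$. By compactness, $I$ contains a left neighbourhood of $\alpha_0$. Since $I$ is closed, it follows that $I=[\frac34,\alpha_*]$ with $\frac34<\alpha_*<\frac45$.

Together with Propositions \ref{P1} and \ref{P2}, this proves (1)$\Leftrightarrow$(3) for $\alpha>\frac12$. Theorem \ref{T3} gives (1)$\Leftrightarrow$(2) in that range. For $\alpha\le\frac12$, both (1) and (2) hold by \cite{AH,AH3}. The last assertion follows because \eqref{free} forces $\alpha\le\frac23$, and the Cauchy law is in $ID(\ast)$.
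\end{proof}

\end{document}
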